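\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{Faithful Functors, Ghosts, and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Olander's theorem that a fully faithful functor $D^b_{coh}(X) \to D^b_{coh}(Y)$, for smooth proper varieties $X, Y$ over a field, forces $\dim(X) \leq \dim(Y)$. The proof uses no Fourier--Mukai kernel, field extension, or Rouquier dimension, and it shows that fullness and properness are unnecessary.
\end{abstract}

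We deduce Theorem \ref{thm-main} from generic flatness. The skyscraper sheaf of a closed point of $X$ has $\dim(X)$ self-extensions with nonzero product. If the point is general, an exact functor to $D^b_{coh}(Y)$ sends each of them to a map which is zero on cohomology sheaves, and a nonzero product of such maps has at most $\dim(Y)$ factors.

For fully faithful functors and proper varieties, the theorem was proved by Olander \cite{Ola21a}, following a suggestion of Pirozhkov. That proof represents the functor by a kernel \cite{Ola20}, uses the kernel of the adjoint to pass to an uncountable field, and then bounds the countable Rouquier dimension from above by \cite{Ola21b} and from below by \cite{Rou08}. Peng \cite{Pen24} extended the method to tame stacks, and Lank \cite{Lan26} treats Fourier--Mukai equivalences of singular spaces by duality. We use none of these results, but we borrow two ideas from earlier work. Testing at a general point comes from \cite[Proposition 7.17]{Rou08} and its formulation with ghosts in \cite{BFK12}. Recovering the cohomology sheaves of a kernel without having a kernel is due to Rizzardo \cite[Theorem 1.1]{Riz12} in the projective case.

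Throughout, $k$ is any field, and a variety is an integral separated $k$-scheme of finite type. We use the following standard term:

\begin{definition}
A morphism in a derived category of sheaves is a \emph{ghost} if it induces zero on every cohomology sheaf.
\end{definition}

The first lemma is \cite[Theorem 1]{Ola21b}, where it is proved with a multiplicative spectral sequence. It also follows from the classical induction of Kelly \cite{Kel65} and Christensen \cite{Chr98}, run with injectives:

\begin{lemma}
\label{lemma-ghost}
If $Y$ is a smooth variety of dimension $d$, any composition of $d+1$ ghosts in $D^b_{coh}(Y)$ is zero.
\end{lemma}

\begin{proof}
On a Noetherian scheme, a quasi-coherent module embeds in a quasi-coherent injective module, and is injective exactly when its stalks are \cite[II.7.17, II.7.18]{Har66}. The local rings of $Y$ have global dimension $\leq d$, so coherent sheaves on $Y$ have injective dimension $\leq d$. We show by induction on $e$ that if the cohomology sheaves of $K \in D^b(\mathcal{O}_Y)$ have injective dimension $\leq e$, then any composition of $e+1$ ghosts ending at $K$ is zero.

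Embed each $H^i(K)$ in an injective $I^i$, taking $I^i = H^i(K)$ if this is already injective, and put $I = \bigoplus_i I^i[-i]$. We have $\mathrm{Hom}(L, I) = \prod_i \mathrm{Hom}(H^i(L), I^i)$ for all $L$. Hence there is a distinguished triangle $K' \to K \to I \to K'[1]$ with $H^{i+1}(K') = I^i/H^i(K)$, and every ghost ending at $K$ lifts to $K'$. If $e = 0$, then $K' = 0$ and we are done. Otherwise, lift the last ghost and compose the lift with the preceding ghost. This leaves a chain of $e$ ghosts ending at $K'$, whose composition is zero by induction.
\end{proof}

Now let $X, Y$ be varieties and let $F : D^b_{coh}(X) \to D^b_{coh}(Y)$ be any exact $k$-linear functor. For a quasi-coherent sheaf $M$ on $X$, set
$$
T(M) = \varinjlim_{N \subset M} \; \bigoplus_i H^i(F(N)),
$$
where $N$ runs over the coherent subsheaves of $M$. This is the usual extension of a functor from $\mathrm{Coh}(X)$ to its ind-completion $\mathrm{QCoh}(X)$. Thus $T : \mathrm{QCoh}(X) \to \mathrm{QCoh}(Y)$ is $k$-linear, preserves coherence, and commutes with filtered colimits and direct sums. A short exact sequence $0 \to M' \to M \to M'' \to 0$ gives a natural long exact sequence
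$$
\cdots \to T(M') \to T(M) \to T(M'') \to T(M') \to T(M) \to \cdots,
$$
namely the colimit of the cohomology sequences obtained by applying $F$ to $0 \to N \cap M' \to N \to N/(N \cap M') \to 0$.

Commuting endomorphisms of $M$ act on $T(M)$, and we need to know that finite generation over them is preserved. The resolution in the next proof is a Mayer--Vietoris presentation of the kind used in algebraic $K$-theory \cite{Wal78}.

\begin{lemma}
\label{lemma-finite}
If $M$ is a quasi-coherent $\mathcal{O}_X[t_1, \dots, t_r]$-module of finite type, then $T(M)$ is of finite type over $\mathcal{O}_Y[t_1, \dots, t_r]$.
\end{lemma}

\begin{proof}
We induct on $r$. For $r = 0$ the statement is that $T$ preserves coherence. For $r > 0$, write $t = t_r$ and choose a quasi-coherent $\mathcal{O}_X[t_1, \dots, t_{r-1}]$-submodule $M_0 \subset M$ of finite type with $M = \sum_{p \geq 0} t^p M_0$. Put $M_p = M_0 + tM_0 + \cdots + t^pM_0$. Multiplication by $t$ gives surjections
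$$
M_0 \to M_1/M_0 \to M_2/M_1 \to \cdots.
$$
Since $M_0$ is Noetherian, there is an $m \geq 1$ such that $t^p : M_m/M_{m-1} \to M_{m+p}/M_{m+p-1}$ is injective for all $p \geq 0$. With $s$ a new variable, consider the complex
$$
0 \to M_{m-1}[s] \xrightarrow{\ \alpha\ } M_m[s] \xrightarrow{\ \beta\ } M \to 0,
\qquad \alpha(as^p) = as^{p+1} - (ta)s^p, \quad \beta(as^p) = t^pa.
$$
We check on stalks that it is exact. The map $\beta$ is surjective, and $\alpha$ is injective because it preserves leading coefficients. If $\beta(a_0 + \cdots + a_ps^p) = 0$ with $p > 0$, then $t^pa_p \in M_{m+p-1}$, so $a_p \in M_{m-1}$, and subtracting $\alpha(a_ps^{p-1})$ lowers the degree. As $\beta$ is injective on constants, $\ker \beta = \operatorname{im} \alpha$.

Let $s$ act on $M$ as $t$. Applying $T$ gives an exact sequence of $\mathcal{O}_Y[t_1, \dots, t_{r-1}, s]$-modules
$$
T(M_m)[s] \to T(M) \to T(M_{m-1})[s].
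$$
The outer terms are of finite type by induction, hence Noetherian. So the middle term is of finite type.
\end{proof}

Generic flatness now produces the ghosts:

\begin{prop}
\label{prop-point}
If $X$ is smooth, there is a closed point $x \in X$ such that $F(\xi)$ is a ghost for every morphism $\xi : \kappa(x) \to \kappa(x)[1]$.
\end{prop}

\begin{proof}
Let $j : U = \mathrm{Spec}(A) \to X$ be a nonempty affine open. Since $X$ is separated, $j_*$ is exact on quasi-coherent sheaves and $\mathcal{O}_X \otimes_k A \to j_*\mathcal{O}_U$ is surjective. For an $A$-module $M$ we abbreviate $T(j_*\widetilde{M})$ to $T(M)$. By functoriality this is an $\mathcal{O}_Y \otimes_k A$-module. Lemma \ref{lemma-finite}, applied to $j_*\mathcal{O}_U$ and generators $t_1, \dots, t_r$ of the $k$-algebra $A$, shows that $T(A)$ is of finite type. In other words, it is a coherent sheaf on $U \times_k Y$.

A coherent sheaf on a scheme of finite type over an integral Noetherian base is flat over a dense open of the base \cite[Th\'eor\`eme 6.9.1]{EGA}. Choose a closed point $x$ in such an open of $U$ and put $R = \mathcal{O}_{X,x}$. As $R$ is a filtered colimit of copies of the module $A$, we have $T(R) = T(A) \otimes_A R$, and this is flat over $R$.

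Let $f_1, \dots, f_n$ be a regular system of parameters of $R$ and put $R_i = R/(f_1, \dots, f_i)$. We claim that the natural map $T(R) \otimes_R R_i \to T(R_i)$ is an isomorphism. This is clear for $i = 0$. If it holds for $i-1$, then $f_i$ is injective on $T(R_{i-1})$ by flatness, so the long exact sequence of
$$
0 \to R_{i-1} \xrightarrow{\ f_i\ } R_{i-1} \to R_i \to 0
$$
gives $T(R_i) = T(R_{i-1})/f_iT(R_{i-1})$, proving the claim. In particular, $T(R) \to T(\kappa(x))$ is surjective.

Any $\xi$ is the class of an extension $0 \to \kappa(x) \to N \to \kappa(x) \to 0$ of sheaves supported at $x$, or equivalently of $R$-modules. The map $R \to \kappa(x)$ lifts to $N$, so $T(N) \to T(\kappa(x))$ is surjective as well. Therefore the connecting map, which is $\bigoplus_i H^i(F(\xi))$, vanishes.
\end{proof}

\begin{remark}
In \cite{Ola21a} the point must be general for countably many complexes at once, which is why the field is enlarged and a kernel is needed. Here it need only be general for the single coherent sheaf $T(A)$, so it exists over any field. When $F$ has a kernel $E$, this sheaf is $\bigoplus_i H^i(E)|_{U \times Y}$.
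\end{remark}

We can now prove the theorem, which contains \cite[Theorem 2]{Ola21a} as the case where $X, Y$ are proper and $F$ is full.

\begin{thm}
\label{thm-main}
Let $X$ and $Y$ be smooth varieties over a field $k$. If $F : D^b_{coh}(X) \to D^b_{coh}(Y)$ is a faithful, exact, $k$-linear functor, then $\dim(X) \leq \dim(Y)$.
\end{thm}

\begin{proof}
Take $x$ as in Proposition \ref{prop-point}. The ring $R = \mathcal{O}_{X,x}$ is regular of dimension $n = \dim(X)$, so the Koszul complex $P = \bigwedge^\bullet R^n$ on a regular system of parameters resolves $\kappa(x)$. Contraction with the $i$th coordinate of $R^n$ anticommutes with the differential. It is therefore a map $P \to P[1]$, and defines a class
$$
\xi_i \in \mathrm{Ext}^1_R(\kappa(x), \kappa(x)) = \mathrm{Ext}^1_X(\kappa(x), \kappa(x)).
$$
The composition of the $n$ contractions maps $\bigwedge^n R^n$ isomorphically onto $\bigwedge^0 R^n$. It is not null-homotopic, since the differential of $P$ vanishes modulo the maximal ideal. Thus the product $\xi_1 \cdots \xi_n : \kappa(x) \to \kappa(x)[n]$ is nonzero in $D^b_{coh}(X)$, because it is nonzero after localizing at $x$.

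Since $F$ is faithful, $F(\xi_1 \cdots \xi_n) \neq 0$. This morphism is a composition of $n$ ghosts by Proposition \ref{prop-point}, so $n \leq \dim(Y)$ by Lemma \ref{lemma-ghost}.
\end{proof}

\begin{thebibliography}{Ola21b}

\bibitem[BFK12]{BFK12}
M.~Ballard, D.~Favero, and L.~Katzarkov.
Orlov spectra: bounds and gaps.
\emph{Invent. Math.}, 189:359--430, 2012.

\bibitem[Chr98]{Chr98}
J.~D.~Christensen.
Ideals in triangulated categories: phantoms, ghosts and skeleta.
\emph{Adv. Math.}, 136:284--339, 1998.

\bibitem[Gro65]{EGA}
A.~Grothendieck.
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie.
\emph{Publ. Math. IH\'ES}, 24, 1965.

\bibitem[Har66]{Har66}
R.~Hartshorne.
\emph{Residues and Duality}.
Lecture Notes in Mathematics 20. Springer, 1966.

\bibitem[Kel65]{Kel65}
G.~M.~Kelly.
Chain maps inducing zero homology maps.
\emph{Proc. Cambridge Philos. Soc.}, 61:847--854, 1965.

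\bibitem[Lan26]{Lan26}
P.~Lank.
Krull dimension is a Fourier--Mukai invariant.
arXiv:2611.41136, 2026.

\bibitem[Ola20]{Ola20}
N.~Olander.
Orlov's theorem in the smooth proper case.
Preprint, 2020.

\bibitem[Ola21a]{Ola21a}
N.~Olander.
Fully faithful functors and dimension.
arXiv:2110.09256, 2021.

\bibitem[Ola21b]{Ola21b}
N.~Olander.
The Rouquier dimension of quasi-affine schemes.
arXiv:2108.12005, 2021.

\bibitem[Pen24]{Pen24}
F.~Peng.
Equivalences of derived categories of sheaves on tame stacks.
arXiv:2405.19676, 2024.

\bibitem[Riz12]{Riz12}
A.~Rizzardo.
On the existence of Fourier--Mukai kernels.
arXiv:1210.1419, 2012.

\bibitem[Rou08]{Rou08}
R.~Rouquier.
Dimensions of triangulated categories.
\emph{J. K-Theory}, 1:193--256, 2008.

\bibitem[Wal78]{Wal78}
F.~Waldhausen.
Algebraic $K$-theory of generalized free products.
\emph{Ann. of Math.}, 108:135--256, 1978.

\end{thebibliography}

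\end{document}
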